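\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Joint Queue Length Distribution of Large MaxWeight Networks\\
in Heavy Traffic, for General Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the heavy-traffic joint distribution of queue lengths under MaxWeight
scheduling in large networks without complete resource pooling, with no symmetry
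imposed on the arrival variances. For the $n\times n$ input-queued switch,
Jhunjhunwala and Maguluri gave a formula when all $n^2$ variances are equal and left
the general case open. We show that, simultaneously for all $i$ and $j$, $n$ times the
length of queue $(i,j)$ is the sum of two single-server queues, one fed by input $i$
and the other by the traffic for output $j$, up to a scaled error that vanishes
polynomially in $n$. We obtain the individual mean queue lengths with average relative
error $O(\log n/n)$. When the variances are comparable, the entire
$(2n-1)$-dimensional law is within relative entropy $O(\log n)$ of an explicit
function of $2n$ independent exponentials. More generally, in a generalized switch
with comparable parameters and weakly overlapping bottlenecks, the law is close to a
linear combination of independent exponentials, with an error that does not depend on
the number of bottlenecks. The proofs rest on a lower bound for the entropy of the
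workloads that holds under every scheduling policy.
\end{abstract}

\section{Introduction}

The steady state of a stochastic processing network is seldom computable, so one
studies it in heavy traffic. The load is placed at distance $\eps$ from capacity, and
the queue lengths are multiplied by $\eps$. For one server the limit is exponential
\cite{kingman}. The same is true of a network with a single bottleneck, which is the
Complete Resource Pooling (CRP) condition \cite{stolyar}.

Much less is known when there are many bottlenecks. The standard example is the
input-queued switch under MaxWeight. Maguluri and Srikant \cite{MS} computed its mean
total queue length. Hurtado-Lange and Maguluri \cite{HLM} showed that the drift
equations behind that computation do not determine even the individual means.
Jhunjhunwala and Maguluri \cite{JM} derived a functional equation for the joint law.
Subject to a uniqueness conjecture, they solved it when all the arrival variances are
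equal, and they posed general variances as an open problem.

Equality of variances is a severe restriction. For Bernoulli arrivals and $n\ge3$ it
forces uniform traffic. Without it the limiting diffusion is no longer isotropic, and
even in two dimensions the known solution is a Cauchy integral \cite{FR19}. We
therefore ask: \emph{is there an explicit joint law, for general variances, when the
network is large?} We show that there is. Our errors are explicit in the size of the
network, but we do not obtain an exact formula for a network of fixed size.

\subsection{Main Contribution}

\subsubsection{Input-queued switch}
Attach to each of the $2n$ ports a unit-rate single-server queue that receives all the
packets using that port, and call its length $R_k$. Theorem~\ref{thm:couple} shows
that in heavy traffic, uniformly in $i$ and $j$,
\[
 q_{ij}\approx \frac{R_i+R_{n+j}}{n}.
\]
The total variance at each port must be of order one. Apart from this, the variance
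matrix is arbitrary. The right side is an explicit function of the arrivals, so this
identifies the joint law (Corollary~\ref{cor:law}).

Theorem~\ref{thm:switch} gives sharper averaged estimates. If $\sigma^2_{ij}$ is the
variance at queue $(i,j)$, then
\[
 \E q_{ij}\approx\frac1{2n\eps}\Big(\sum_{j'}\sigma_{ij'}^2+\sum_{i'}\sigma^2_{i'j}\Big),
\]
with an average error that is optimal up to a factor $\log n$. The theorem also bounds
the relative entropy from the law found in \cite{JM}, once each port is given its own
mean. The conjecture of \cite{JM} is not used.

\subsubsection{Generalized switch}
The decoupling is not special to the crossbar. Theorem~\ref{thm:general} proves it for
any polyhedral capacity region whose bottlenecks are nearly orthogonal and have
comparable parameters. Each bottleneck contributes one independent exponential.
Table~\ref{tab} lists the results.

\begin{table}[h]
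\centering\small
\begin{tabular}{lll}
\toprule
System & Quantity & Error\\
\midrule
Switch & all queues at once, in probability & $n^{-1/4}(\log n)^{3/4}$\\
Switch & individual means, on average & $n^{-1}\log n$\\
Switch, comparable variances & joint law, relative entropy per port & $n^{-1}\log n$\\
Generalized switch, overlap $\omega$ & joint law, relative $\ell_1$ coupling & $\omega^{1/11}$\\
\bottomrule
\end{tabular}
\caption{Orders of the errors, after the limit $\eps\to0$.}
\label{tab}
\end{table}

\subsubsection{Methodological contribution}
Kingman's bound says that no policy can make the mean of a workload small. We prove a
multidimensional analogue for entropy. If $d$ workloads receive arrivals with covariance
$2\Gamma$, then under any policy their heavy-traffic limit has differential entropy at
least $d+\log\det\Gamma$ (Theorem~\ref{thm:entropy}). This converts one known mean
into a statement about a whole distribution.

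\subsection{Outline of our method}
After state space collapse, each workload is a nonnegative local term plus a term
contributed by the other bottlenecks. In a large network the second terms can all be
described with few bits. The local terms must therefore carry almost all the entropy
that Theorem~\ref{thm:entropy} requires. A nonnegative variable with large entropy has
a large mean, so the local means are bounded below. The drift method shows that these
lower bounds add up to almost the true total. The local terms thus have nearly the
largest entropy that their means allow, which makes them nearly independent
exponentials.

\subsection{Related Work}
The closest work is \cite{JM,MS,HLM}. We take state space collapse and the mean
formula from \cite{MS,HLM}. The form of the law in Theorem~\ref{thm:switch}(b), with
its subtracted minimum, is due to \cite{JM}. The recent survey \cite{tutorial} presents
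the switch under uniform traffic. Kang and Williams \cite{KW} proved a diffusion limit
for the switch, but did not compute its stationary law.

Explicit stationary laws for reflected Brownian motion usually come from the skew
symmetry condition \cite{HW}, or are confined to two dimensions \cite{FR17,FR19}. Skew
symmetry underlies the product forms for proportionally fair bandwidth sharing
\cite{KKLW,VZZ,WMSY}. Shah, Walton and Zhong \cite{SWZ} designed a different switch
policy that emulates a product-form network. A further line of work studies how the
mean total queue length scales with $n$ and $\eps$ \cite{STZ,XZ,AW}. We know of no
earlier description of the joint law of a large MaxWeight switch with unequal
variances.

Maximum entropy has long served as a heuristic for queueing networks \cite{kouvatsos}.
Our rigorous bound adapts the transport argument that Cordero-Erausquin \cite{CE} used
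for Gaussian inequalities. Lemma~\ref{lem:transport} is a standard
transport--entropy inequality in the manner of \cite{marton,BG}. The random rounding in
Appendix~\ref{app:general} is a version of Maurey's empirical method \cite{pisier}.

\subsection{Basic Notations}
We write $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|_F$ for the Euclidean, $\ell_1$ and
Frobenius norms. A subscript $S$ selects a subvector or a principal submatrix.
Differential, discrete and relative entropy are $h$, $H$ and $D(\cdot\|\cdot)$. We
identify a random vector with its law inside $D$. The constants $c,C>0$ may change from
line to line. They depend only on a parameter $\kappa\ge1$ fixed in each theorem.

The steady-state queue length vector is $q$, and its dependence on $\eps$ is
suppressed. A \emph{limit point} is a limit in distribution of $\eps q$ along some
sequence $\eps\to0$. Our results hold for every limit point.

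\section{Input-queued switch}\label{sec:switch}

\subsection{Model}
Let $n\ge2$. Queue $(i,j)$ holds the packets going from input $i$ to output $j$. Inputs
are the ports $k=1,\dots,n$, and output $j$ is port $n+j$. In slot $t$ the policy
chooses a permutation matrix $s(t)$, and
\begin{equation}\label{eq:dyn}
 q(t+1)=[q(t)+a(t)-s(t)]^+ .
\end{equation}
MaxWeight chooses $s(t)$ to maximize $\langle q(t),s(t)\rangle$.

Arrivals are independent across queues, i.i.d.\ over slots, and bounded uniformly in
$\eps$. Their mean is $(1-\eps)\nu$, where $\nu$ is doubly stochastic with positive
entries. The variance of $a_{ij}(t)$ tends to $\sigma_{ij}^2$ as $\eps\to0$. Put
\[
 m_i=\frac12\sum_j\sigma^2_{ij},\qquad m_{n+j}=\frac12\sum_i\sigma^2_{ij},\qquad
 \bar m=\frac1{2n}\sum_{k=1}^{2n}m_k .
\]
The average of $m_k$ over the inputs alone, or over the outputs alone, is also
$\bar m$. Our only assumption on the variances is
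\begin{equation}\label{eq:kappa}
 \kappa^{-1}\le m_k\le\kappa\qquad(1\le k\le 2n).
\end{equation}
For example, Bernoulli arrivals with all $\nu_{ij}\le1/2$ satisfy \eqref{eq:kappa}
with $\kappa=4$.

\subsection{State space collapse}
Let $b_k$ be the indicator vector of the $n$ queues at port $k$, and let $\K$ be the
cone generated by $b_1,\dots,b_{2n}$. By a stationary regime we mean a stationary
solution of \eqref{eq:dyn} on $t\in\mathbb Z$ in which $a(t)$ is independent of the
queue lengths up to time $t$.

\begin{definition}\label{def:collapse}
A policy is \emph{collapsing} if it has a stationary regime for all small $\eps$, and
as $\eps\to0$,
\[
 \text{(i)}\ \ \E\dist(q,\K)^3=O(1),\qquad\qquad
 \text{(ii)}\ \ \eps\,\E\sum_{i,j}q_{ij}\to(2n-1)\bar m .
\]
\end{definition}

MaxWeight is collapsing \cite{MS}. By (ii), the family $\eps q$ is tight. By (i), every
limit point lies in $\K$.

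\subsection{Results for the input-queued switch}
Let $A_k(t)=\langle b_k,a(t)\rangle$. Let $R_k$ be the stationary solution of
$R_k(t+1)=[R_k(t)+A_k(t)-1]^+$, driven by the same arrivals as the switch. Thus
$R_{n+1},\dots,R_{2n}$ are the queues of an output-queued switch.

\begin{theorem}[Decomposition into single-server queues]\label{thm:couple}
Assume \eqref{eq:kappa}. Under any collapsing policy, and in particular under
MaxWeight, for all $n\ge2$ and $\delta\in(0,1]$,
\[
 \limsup_{\eps\to0}\ \PP\Big(\max_{i,j}\ \eps\,\big|\,n\,q_{ij}-R_i-R_{n+j}\big|>\delta\Big)
 \le \frac{C(\log n)^{3/2}}{\delta^2\sqrt n}.
\]
\end{theorem}

Let $B_{ij}$ be independent driftless Brownian motions with variance parameters
$\sigma_{ij}^2$, and define
\[
 Z_i=\sup_{t\ge0}\Big(\sum_jB_{ij}(t)-t\Big),\qquad
 Z_{n+j}=\sup_{t\ge0}\Big(\sum_iB_{ij}(t)-t\Big).
\]

\begin{corollary}[Limiting distribution]\label{cor:law}
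In the setting of Theorem~\ref{thm:couple}, every limit point $Y$ can be coupled with
$Z$ so that, for all $\delta\in(0,1]$,
\[
 \PP\Big(\max_{i,j}|nY_{ij}-Z_i-Z_{n+j}|>\delta\Big)\le\frac{C(\log n)^{3/2}}{\delta^2\sqrt n}.
\]
\end{corollary}

Each $Z_k$ is exponential with mean $m_k$. The input variables are mutually
independent, and so are the output variables. The pair $(Z_i,Z_{n+j})$ is dependent
only through $B_{ij}$. It has the stationary law of a planar Brownian motion with
orthogonal reflection, whose transform is given in \cite{FR17}. Because the coupling is
uniform in $(i,j)$, it also shows that $n$ times the longest scaled queue is
$\max_iZ_i+\max_jZ_{n+j}+o(1)$ in probability.

When the variance is spread out, the inputs also decouple from the outputs. Let
$1=s_1\ge s_2\ge\dots\ge s_n$ be the singular values of the matrix
$M_{ij}=\sigma_{ij}^2/(2\sqrt{m_im_{n+j}})$, and put
\[
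 \Lambda=-\sum_{l=2}^n\log(1-s_l^2)\in[0,\infty].
\]

\begin{theorem}[Means and exponential representation]\label{thm:switch}
Assume \eqref{eq:kappa} and use a collapsing policy. Let $Y$ be a limit point. Let
$\Ups_1,\dots,\Ups_{2n}$ be independent exponentials with means $m_1,\dots,m_{2n}$.
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{\eps\to0}\frac1{n^2}\sum_{i,j}
 \big|\,n\eps\,\E q_{ij}-m_i-m_{n+j}\big|\le \frac{C\log n}{n}$.
\item[(b)] If $\hat Y_{ij}=(\Ups_i+\Ups_{n+j}-2\min_k\Ups_k)/n$, then
 $D(Y\|\hat Y)\le C\log n+\Lambda$.
\item[(c)] With $\eta=(\log n+\Lambda)/n$, there is a coupling in which
 \[\frac1{n^2}\sum_{i,j}\E\big|nY_{ij}-\Ups_i-\Ups_{n+j}\big|\le C(\sqrt\eta+\eta).\]
\item[(d)] If $\max\sigma^2_{ij}\le\kappa\min\sigma_{ij}^2$, then $\Lambda\le\kappa^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Definition~\ref{def:collapse}(ii), the average in (a) taken without absolute values
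tends to $-\bar m/n$. So (a) is sharp up to the logarithm. When all variances are
equal, $\hat Y$ is the vector found in \cite{JM}.
\end{remark}

\section{Generalized switch}\label{sec:general}

\subsection{Model}
There are now $J$ queues, indexed by $e$. They follow \eqref{eq:dyn}, with $s(t)$
chosen from a finite subset of $\mathbb Z_+^J$. The capacity region consists of the
nonnegative vectors that lie below a convex combination of schedules. Arrivals are as in
Section~\ref{sec:switch}. Their mean is $(1-\eps)\nu$, where $\nu$ has positive entries
and lies on the boundary of the capacity region. Their limiting covariance is
$\Sigma=\diag(\sigma_e^2)$.

The \emph{bottlenecks} are the $N$ facets that contain $\nu$. Let $b_1,\dots,b_N\ge0$
be their normals, scaled so that $\langle b_k,\nu\rangle=1$. Then
$\langle b_k,s\rangle\le1$ for every schedule $s$. The normals may be linearly
dependent. Let $\K$ be the cone that they generate, and $P$ the orthogonal projection
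onto their span. Put
\begin{equation}\label{eq:Gamma}
 \Gamma_{kl}=\tfrac12\langle b_k,\Sigma b_l\rangle,\qquad m_k=\Gamma_{kk},\qquad
 \Theta_{kl}=\Gamma_{kl}/\sqrt{m_km_l}.
\end{equation}
The input-queued switch is a special case, and the two definitions of $m_k$ agree.

Here we call a policy collapsing if it satisfies Definition~\ref{def:collapse} with
(ii) replaced by
\[
 \eps\,\E\langle\nu,q\rangle\to\tfrac12\tr(P\Sigma).
\]
Both properties are proved for MaxWeight in \cite{HLM}; we need only the case of one
channel state.

\subsection{Results for the generalized switch}
Define the \emph{overlap} of the network by
\[
 \omega=\max_l\sum_{k\ne l}\frac{\langle b_k,b_l\rangle^2}{|b_k|^2|b_l|^2}.
\]

\begin{theorem}[Limiting distribution for weakly overlapping bottlenecks]\label{thm:general}
Suppose that $0<\max_e\sigma_e^2\le\kappa\min_e\sigma_e^2$ and
$\max_k|b_k|^2\le\kappa\min_k|b_k|^2$. Let $\Ups_1,\dots,\Ups_N$ be independent
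exponentials with means $m_1,\dots,m_N$, and put
\[
 \hat Y=\sum_{k=1}^N\Ups_k\frac{b_k}{|b_k|^2}.
\]
Under any collapsing policy, every limit point $Y$ can be coupled with $\hat Y$ so that
\[
 \E\sum_e\nu_e|Y_e-\hat Y_e|\le C\,\omega^{1/11}\ \E\sum_e\nu_e\hat Y_e .
\]
\end{theorem}

The constant does not depend on $J$, on $N$ or on the topology. Suppose, for instance,
that each $b_k$ is the indicator of $d$ queues, that each queue uses at most $L$
bottlenecks, and that two bottlenecks share at most one queue. Then
$\omega\le(L-1)/d$. In particular, a switch built on a $d$-regular bipartite graph has
$\omega=1/d$, however many ports it has.

\section{Entropy bound and proof outline}\label{sec:outline}

\subsection{Essential Lemmas}
Let $\mathcal F_d$ be the set of smooth convex functions on $\R^d$ that are
nondecreasing in each coordinate and have bounded derivatives of orders one, two and
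three.

\begin{definition}
Let $\Gamma$ be positive semidefinite. An integrable random vector $W\in\R^d$ is
\emph{$\Gamma$-driven} if
\begin{equation}\label{eq:driven}
 \E\tr\big(\Gamma\nabla^2\phi(W)\big)\le\E\sum_{k=1}^d\partial_k\phi(W)
 \qquad\text{for all }\phi\in\mathcal F_d .
\end{equation}
\end{definition}

If $W$ is $\Gamma$-driven, then $W_S$ is $\Gamma_S$-driven, and $W/\theta$ is
$(\Gamma/\theta)$-driven for every $\theta>0$.

\begin{lemma}\label{lem:driven}
In the generalized switch, consider any policy that has a stationary regime with
$\eps\E|q|=O(1)$. For every limit point $Y$, the workload vector
$W=(\langle b_k,Y\rangle)_k$ is $\Gamma$-driven, with $\Gamma$ as in \eqref{eq:Gamma}.
\end{lemma}

\begin{theorem}[Entropy bound]\label{thm:entropy}
If $W\in\R^d$ is $\Gamma$-driven and $\Gamma$ is positive definite, then $W$ has a
density and
\[
 h(W)\ge d+\log\det\Gamma .
\]
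\end{theorem}

Equality holds when $\Gamma$ is diagonal and the coordinates are independent
exponentials with means $\Gamma_{kk}$. We apply the theorem in the following form.

\begin{lemma}\label{lem:shift}
Let $W$ be as in Theorem~\ref{thm:entropy}. Let $\xi$ be a discrete random variable
on the same space, with finite entropy. Let $U=W-z(\xi)$ for some function $z$, and let
$p$ be a density with $\E|\log p(U)|<\infty$. Then
\[
 D(U\|p)\le-\E\log p(U)-d-\log\det\Gamma+H(\xi).
\]
\end{lemma}

\begin{lemma}\label{lem:transport}
Let $V_1,\dots,V_N$ be independent, with $\E e^{|V_k|/(2\kappa)}\le2$. If
$D(U\|V)\le N\eta$, then $U$ and $V$ can be coupled so that
$\E|U-V|_1\le CN(\sqrt\eta+\eta)$.
\end{lemma}

We use two standard facts. The first is the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
 \E f(U)\le D(U\|V)+\log\E e^{f(V)} .
\end{equation}
The second is that a variable $\xi\in\mathbb Z_+$ with mean at most $\mu$ satisfies
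\begin{equation}\label{eq:geom}
 H(\xi)\le(1+\mu)\log(1+\mu)-\mu\log\mu\le1+\log(1+\mu).
\end{equation}

\subsection{Proof outline}
\textbf{Step 1.} Write each workload as a nonnegative term $x_k$ plus a remainder, and
encode all the remainders in one discrete variable $\xi$. For the input-queued switch,
$\xi$ consists of two rounded minima.

\textbf{Step 2.} Put $e_k=\E x_k/m_k-1$. For a set $S$ of bottlenecks,
Lemma~\ref{lem:shift} bounds a relative entropy by $\sum_{k\in S}e_k$ plus a small
error. Relative entropy is nonnegative, so taking $S=\{k:e_k<0\}$ controls the negative
$e_k$.

\textbf{Step 3.} The mean formula then controls the positive $e_k$. Returning to Step~2
with a large $S$ gives Theorems~\ref{thm:switch} and~\ref{thm:general}.

\textbf{Step 4.} In the input-queued switch, these bounds show that the level at which a
port can waste service is nearly constant in time. Each port is then a single-server
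queue above that level, which is Theorem~\ref{thm:couple}.

Complete proofs are in Appendices~\ref{app:lemmas}--\ref{app:general}.

\section{Discussion \& Future work}

\subsection{Networks of fixed size}
Our results settle the general-variance question of \cite{JM} to leading order in the
size of the switch. For a small switch, or for strongly overlapping bottlenecks, the
bounds are uninformative and we have no formula.

\subsection{Rates and joint limits}
We have not optimized the exponents in Theorems~\ref{thm:couple}
and~\ref{thm:general}. All our statements let $\eps\to0$ first. Letting $n$ grow with
$1/\eps$ would require a version of Theorem~\ref{thm:entropy} for fixed $\eps$.

\appendix

\section{Proofs of the essential lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:driven}]
Let $w(t)=(\langle b_k,q(t)\rangle)_k$ and $A(t)=(\langle b_k,a(t)\rangle)_k$. Since
$b_k\ge0$ and $\langle b_k,s(t)\rangle\le1$, we have
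$w(1)\ge w(0)+A(0)-\mathbf 1$ in every coordinate. For $\phi\in\mathcal F_N$,
stationarity and monotonicity give
\[
 0\ge\E\Big[\phi\big(\eps w(0)+\eps(A(0)-\mathbf 1)\big)-\phi(\eps w(0))\Big].
\]
The vector $A(0)-\mathbf 1$ is bounded and independent of $w(0)$. Its mean is
$-\eps\mathbf 1$, and its covariance tends to $2\Gamma$. By Taylor's formula the right
side equals
\[
 \eps^2\,\E\Big[\tr\big(\Gamma\nabla^2\phi(\eps w(0))\big)-\sum_k\partial_k\phi(\eps w(0))\Big]+o(\eps^2).
\]
The function inside the expectation is bounded and continuous. Dividing by $\eps^2$ and
passing to the limit gives \eqref{eq:driven}. Integrability of $W$ follows from Fatou's
lemma.
\end{proof}

We use the following theorem of Brenier and McCann \cite{brenier,mccann95,mccann97}. If
$f$ and $p$ are probability densities on $\R^d$, there is a convex function $\psi$
whose gradient carries $f$ to $p$. Moreover,
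\begin{equation}\label{eq:MA}
 f=p(\nabla\psi)\det Q\qquad f\text{-almost everywhere}.
\end{equation}
Here $Q$ is the density of the absolutely continuous part of the distributional Hessian
of $\psi$. That Hessian is a measure with positive semidefinite values.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $G$ be a standard Gaussian vector independent of $W$, and put $W^\tau=W+\tau G$.
The density $f$ of $W^\tau$ is positive and bounded, and it has a finite first moment.
Hence $h(W^\tau)$ is finite.

Let $p$ be the density of $d$ independent unit exponentials conditioned to lie in
$[0,L]^d$, and let $\psi$ carry $f$ to $p$. Since $f>0$, the function $\psi$ is finite
on $\R^d$, and $\nabla\psi\in[0,L]^d$ almost everywhere. Therefore
$\phi(w)=\E\psi(w+\tau G)$ belongs to $\mathcal F_d$.

The right side of \eqref{eq:driven} for this $\phi$ is
$\E\sum_k\partial_k\psi(W^\tau)$, which is at most $d$. The left side is the integral of
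$f$ against the trace of $\Gamma$ times the distributional Hessian of $\psi$. Discarding
the singular part gives
\[
 \E\tr\big(\Gamma Q(W^\tau)\big)\le d .
\]
Apply $t\ge1+\log t$ to the eigenvalues of $\Gamma^{1/2}Q\Gamma^{1/2}$. This gives
$\tr(\Gamma Q)\ge d+\log\det\Gamma+\log\det Q$. By \eqref{eq:MA},
$\E\log\det Q(W^\tau)=h(p)-h(W^\tau)$. Consequently
\[
 h(W^\tau)\ge h(p)+\log\det\Gamma .
\]
As $L\to\infty$ we have $h(p)\to d$, so $h(W^\tau)\ge d+\log\det\Gamma$.

Finally, let $\ell(w)=2^{-d}e^{-|w|_1}$. Then
$D(W^\tau\|\ell)=d\log2+\E|W^\tau|_1-h(W^\tau)$. Relative entropy is lower
semicontinuous under weak convergence. Letting $\tau\to0$ gives
\[
 D(W\|\ell)\le d\log2+\E|W|_1-d-\log\det\Gamma ,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $f$ be the density of $W$ and $\rho$ the mass function of $\xi$. The joint density
$f(w,v)$ of $(W,\xi)$ is at most $f(w)$. A shift by $z(v)$ preserves Lebesgue measure.
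Hence
\[
 D(U\|p)\le D\big((U,\xi)\,\|\,p\otimes\rho\big)
 =\E\log\frac{f(W,\xi)}{p(U)\rho(\xi)}\le-h(W)-\E\log p(U)+H(\xi).
\]
Now apply Theorem~\ref{thm:entropy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $F$ be $1$-Lipschitz for $|\cdot|_1$. Given $V_1,\dots,V_{k-1}$, the $k$th Doob
martingale difference of $F(V)$ is centered and is bounded in absolute value by
$|V_k|+\E|V_k|$. Its conditional moment generating function is therefore at most
$e^{Ct^2}$ for $0\le t\le c$. So $\log\E e^{t(F(V)-\E F(V))}\le CNt^2$. By
\eqref{eq:DV},
\[
 \E F(U)-\E F(V)\le N\eta/t+CNt .
\]
Take $t=\min(\sqrt\eta,c)$ and use Kantorovich duality.
\end{proof}

\section{Proofs for the input-queued switch}\label{app:switch}

\subsection{Required Lemma}
For a matrix $y$, define its port sums $W_k=\langle b_k,y\rangle$, and put
\[
 \bar W=\frac1n\sum_{i,j}y_{ij},\qquad \alpha=\min_iW_i,\qquad\beta=\min_jW_{n+j}.
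\]
The projection onto the span of $\K$ is given by
\begin{equation}\label{eq:proj}
 n(Py)_{ij}=W_i+W_{n+j}-\bar W .
\end{equation}

Now take $y=Y$, a limit point, so that $PY=Y$. Define
\[
 x_i=W_i-\alpha,\qquad x_{n+j}=W_{n+j}-\beta,\qquad g=\alpha+\beta-\bar W .
\]
Let $\bar x_{\rm in}$ and $\bar x_{\rm out}$ be the averages of $x_k$ over the inputs
and over the outputs. We have $\bar W=\alpha+\bar x_{\rm in}=\beta+\bar x_{\rm out}$,
and so
\begin{equation}\label{eq:gaps}
 nY_{ij}=x_i+x_{n+j}+g,\qquad \alpha=\bar x_{\rm out}+g,\qquad
 \beta=\bar x_{\rm in}+g,\qquad \bar W=\bar x_{\rm in}+\bar x_{\rm out}+g .
\end{equation}
In particular $x\ge0$ and $g=n\min_{ij}Y_{ij}\ge0$.

Put $e_k=\E x_k/m_k-1$. By Definition~\ref{def:collapse}(ii) and Fatou's lemma,
$\E\bar W\le2\bar m$. By \eqref{eq:gaps} this says that
\begin{equation}\label{eq:budget}
 \sum_km_ke_k+n\E g\le0 .
\end{equation}
Finally, round the two minima down by setting
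\[
 U_i=W_i-\lfloor n\alpha\rfloor/n,\qquad U_{n+j}=W_{n+j}-\lfloor n\beta\rfloor/n .
\]
Then $x_k\le U_k\le x_k+1/n$.

\begin{lemma}\label{lem:gaps}
We have $\sum_k|e_k|+n\E g\le C\log n$. If $\Theta_S$ is nonsingular, then
\[
 D(U_S\|\Ups_S)\le C\log n-\log\det\Theta_S .
\]
\end{lemma}

\begin{proof}
Let $\xi=(\lfloor n\alpha\rfloor,\lfloor n\beta\rfloor)$. Since
$0\le\alpha,\beta\le\bar W$, inequality \eqref{eq:geom} gives $H(\xi)\le C\log n$. The
density $p$ of $\Ups_S$ satisfies
\[
 -\E\log p(U_S)\le\sum_{k\in S}(\log m_k+1+e_k+\kappa/n).
\]
Also $\det\Gamma_S=\det\Theta_S\prod_{k\in S}m_k$. By Lemmas~\ref{lem:driven}
and~\ref{lem:shift},
\begin{equation}\label{eq:master}
 0\le D(U_S\|\Ups_S)\le\sum_{k\in S}e_k-\log\det\Theta_S+C\log n .
\end{equation}
Distinct inputs share no queue, so $\Theta_S=I$ whenever $S$ consists of inputs. The
same holds for outputs. Apply \eqref{eq:master} to the inputs with $e_k<0$, and then to
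the outputs with $e_k<0$. This gives $\sum_ke_k^-\le C\log n$. Now \eqref{eq:budget}
and \eqref{eq:kappa} give $\sum_ke_k^++n\E g\le C\log n$. Substituting back into
\eqref{eq:master} proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:switch}}

\emph{Part (a).} Choose a sequence that attains the upper limit, along which $\eps q$
converges in distribution to some $Y$ and $\eps\E q_{ij}\to y_{ij}$. By
\eqref{eq:gaps} and Lemma~\ref{lem:gaps},
\[
 \frac1{n^2}\sum_{i,j}|n\E Y_{ij}-m_i-m_{n+j}|\le\frac1n\sum_km_k|e_k|+\E g\le\frac{C\log n}n .
\]
By Fatou's lemma, $y_{ij}\ge\E Y_{ij}$. By Definition~\ref{def:collapse}(ii),
\[
 \frac1{n^2}\sum_{i,j}n\,(y_{ij}-\E Y_{ij})\le2\bar m-\E\bar W\le\frac1n\sum_km_k|e_k| .
\]
Adding the two bounds proves (a).

\medskip
For (b) and (c) we may assume $\Lambda<\infty$. Put $S=\{1,\dots,2n-1\}$. The matrix
$\Theta$ has diagonal blocks $I$ and off-diagonal blocks $M$ and $M^T$, so its
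eigenvalues are $1\pm s_l$. Its unit null vector $v$ has $v_k^2=m_k/\sum_lm_l$. Its
adjugate is $vv^T$ times the product of the nonzero eigenvalues. Hence
\begin{equation}\label{eq:det}
 \det\Theta_S=2v_{2n}^2\,e^{-\Lambda},\qquad\text{and so}\qquad
 -\log\det\Theta_S\le\Lambda+C\log n .
\end{equation}

\emph{Part (b).} For each port $k_0$, parametrize the span of $\K$ by
$y_{ij}=(r_i+r_{n+j})/n$ with $r_{k_0}=0$. The changes of coordinates between these
charts have determinant $\pm1$. They therefore define the same Lebesgue measure, and we
take densities with respect to it. In the chart $k_0=2n$, the map $r\mapsto W_S$ has
determinant $1-n(n-1)/n^2=1/n$. Theorem~\ref{thm:entropy} and \eqref{eq:det} now give
\[
 h(Y)=h(W_S)+\log n\ge2n+\sum_{k=1}^{2n}\log m_k-\Lambda-C\log n .
\]

Next we bound the density $\hat p$ of $\hat Y$ from below. The minimum of the $\Ups_k$
is attained at $k_0$ with probability $m_{k_0}^{-1}/\sum_km_k^{-1}$. Given this event,
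the other differences $\Ups_k-\Ups_{k_0}$ are independent exponentials with means $m_k$.
Keep only the contribution in which $k_0$ is the input where $\alpha$ is attained. In
that chart $Y$ has coordinates $r_i=x_i$ and $r_{n+j}=x_{n+j}+g$. Thus
\[
 -\log\hat p(Y)\le\log\sum_km_k^{-1}+\sum_k\Big(\log m_k+\frac{x_k}{m_k}\Big)+\kappa ng .
\]
Take expectations and subtract $h(Y)$. The result is
\[
 D(Y\|\hat Y)\le\sum_ke_k+\kappa n\E g+\Lambda+C\log n ,
\]
and Lemma~\ref{lem:gaps} completes the proof.

\medskip
\emph{Part (c).} By Lemma~\ref{lem:gaps} and \eqref{eq:det},
$D(U_S\|\Ups_S)\le Cn\eta$. Lemma~\ref{lem:transport} gives a coupling with
$\E|U_S-\Ups_S|_1\le Cn(\sqrt\eta+\eta)$. Extend it to $Y$, and take $\Ups_{2n}$
independent of the rest. By Lemma~\ref{lem:gaps}, $\E x_{2n}\le C\log n$. The claim
follows because, by \eqref{eq:gaps},
\[
 \frac1{n^2}\sum_{i,j}|nY_{ij}-\Ups_i-\Ups_{n+j}|\le g+\frac1n|x-\Ups|_1 .
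\]

\emph{Part (d).} Consider the matrices with entries $\sigma_{ij}^2/(2m_i)$ and
$\sigma^2_{ij}/(2m_{n+j})$. The first is stochastic, and so is the transpose of the
second. All their entries lie in $[1/(\kappa n),\kappa/n]$. It follows that
$\sum_ls_l^2=\|M\|_F^2\le\kappa$. The matrix $MM^T$ is similar to the product of these
two stochastic matrices, whose entries are at least $1/(\kappa n)$. Doeblin's bound
gives $s_2^2\le1-1/\kappa$. Hence
$\Lambda\le\sum_{l\ge2}s_l^2/(1-s_l^2)\le\kappa^2$. \qed

\subsection{Proof of Theorem~\ref{thm:couple} and Corollary~\ref{cor:law}}

\begin{lemma}\label{lem:barrier}
For every limit point and every $\delta\in(0,1]$,
\[
 \PP\big(|\alpha-\bar m|+|\beta-\bar m|+|\bar W-2\bar m|\ge\delta\big)\le\frac{C\log n}{n\delta^2},
 \qquad\qquad \E\max_kW_k\le C\log n .
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of inputs or the set of outputs, and let a bar denote the average
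over $S$. Lemma~\ref{lem:gaps} gives $D(U_S\|\Ups_S)\le C\log n$. Bernstein's
inequality gives $\PP(|\bar\Ups-\bar m|\ge t)\le2e^{-cnt^2}$ for $t\le1$. Apply
\eqref{eq:DV} with $f(u)=\frac c2\,n\min\{(\bar u-\bar m)^2,1\}$, for which
$\E e^{f(\Ups_S)}\le C$. We obtain
\[
 \E\min\{(\bar U-\bar m)^2,1\}\le C\log n/n .
\]
The same bound holds with $\bar x$ in place of $\bar U$, because they differ by at most
$1/n$. Also $\E g\le C\log n/n$. The first claim now follows from \eqref{eq:gaps} and
Markov's inequality.

For the second claim, apply \eqref{eq:DV} with $f(u)=\max_{k\in S}u_k/(2\kappa)$, for
which $\E e^{f(\Ups_S)}\le2n$. Then use $W_k\le U_k+\bar W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couple}]
Fix $n$ and $\delta$, and put
\[
 T=\delta^2\sqrt{n/\log n},\qquad \tau=c_0\delta^2/\log n ,
\]
where $c_0$ is a small constant. We show that the error exceeds $12\delta$ with
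limiting probability at most $C\log n/T$. Replacing $\delta$ by $\delta/12$ then gives
the theorem. We may assume $T\ge C_0\log n$ for a large constant $C_0$, since otherwise
the bound is trivial. Work along a sequence that attains the upper limit and along which
$\eps q$ converges in distribution.

Let $W_k(t)$, $\bar W(t)$, $\alpha(t)$ and $\beta(t)$ be the quantities above computed
from $y=\eps q(t)$. Put
\[
 X_k(s,t)=\eps\sum_{s\le v<t}(A_k(v)-1).
\]
Then $\eps R_k(0)=\max_{s\le0}X_k(s,0)$. Each schedule offers one unit of service to
each port. So for $s\le t$,
\begin{equation}\label{eq:port}
 W_k(t)\ge W_k(s)+X_k(s,t),
\end{equation}
with equality if port $k$ wastes no service in slots $s,\dots,t-1$. If it wastes service
in slot $v$, then one of its queues is empty at time $v+1$.

Let $t_0=-\lceil T/\eps^2\rceil$ and $I=\{t_0,\dots,0\}$. Choose a grid of at most
$CT/\tau$ points of $I$ that contains both ends and has spacing at most $\tau/\eps^2$.
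Consider the following events.
\begin{enumerate}
\item[(E1)] At every grid time, $|\alpha-\bar m|+|\beta-\bar m|+|\bar W-2\bar m|<\delta$.
\item[(E2)] $|X_k(s,t)|\le\delta$ for all $k$, whenever $s\le t$ lie between the same
 two consecutive grid points.
\item[(E3)] $X_k(s,0)\le-T/2$ for all $k$ and all $s\le t_0$.
\item[(E4)] $\max_kW_k(t_0)<T/2$.
\item[(E5)] $n\eps\dist(q(t),\K)\le\delta$ for all $t\in I$.
\end{enumerate}
We claim that each of them fails with probability at most $C\log n/T$, in the upper
limit as $\eps\to0$.
\begin{itemize}
\item For (E1), Lemma~\ref{lem:barrier}, stationarity and the portmanteau theorem give
 the bound $C(T/\tau)\log n/(n\delta^2)\le C\log n/T$.
\item For (E2), Donsker's theorem and the reflection principle give
 $Cn(T/\tau)e^{-c\delta^2/\tau}$. This is at most $C/n$ when $c_0$ is small.
\item For (E3), put $\theta=1/(8\kappa)$. For small $\eps$ we have
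 $\E e^{\theta\eps(A_k-1)}\le e^{-3\theta\eps^2/4}$. Hence
 $\exp\{\theta X_k(-t,0)+3\theta\eps^2t/4\}$ is a supermartingale in $t$. It exceeds
 $e^{\theta T/4}$ with probability at most $e^{-\theta T/4}$. So (E3) fails with
 probability at most $2ne^{-\theta T/4}$, which suffices because $T\ge C_0\log n$.
\item For (E4), use Lemma~\ref{lem:barrier} and Markov's inequality.
\item For (E5), Definition~\ref{def:collapse}(i) and a union bound give
 $O(\eps^{-2}\eps^3)$, which tends to zero.
\end{itemize}

Assume from now on that all five events hold, and let $t\in I$. Use \eqref{eq:port},
(E1) and (E2) to compare $\alpha$ and $\beta$ with their values at the next grid time,
and $\bar W$ with its value at the previous one. This gives
\[
 \alpha(t)\le\bar m+2\delta,\qquad\beta(t)\le\bar m+2\delta,\qquad
 \bar W(t)\ge2\bar m-2\delta .
\]
By \eqref{eq:proj} and (E5),
\begin{equation}\label{eq:approx}
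 \big|\,n\eps q_{ij}(t)-W_i(t)-W_{n+j}(t)+\bar W(t)\big|\le\delta .
\end{equation}
Since $q\ge0$, it follows that $\alpha(t)+\beta(t)\ge\bar W(t)-\delta$. Therefore
\begin{equation}\label{eq:lower}
 W_k(t)\ge\bar m-5\delta\qquad\text{for every port }k .
\end{equation}
If $q_{ij}(t)=0$, then \eqref{eq:approx} gives
$W_i(t)\le\bar W(t)-\beta(t)+\delta\le\alpha(t)+2\delta$. The same argument applies to
outputs. Therefore
\begin{equation}\label{eq:upper}
 W_k(t)\le\bar m+4\delta\qquad\text{whenever port $k$ has an empty queue at time }t .
\end{equation}

Fix a port $k$. By (E3), the maximum that defines $R_k(0)$ is attained at some
$s\in I$. So \eqref{eq:port} and \eqref{eq:lower} give
\[
 W_k(0)\ge\bar m-5\delta+\eps R_k(0).
\]
Port $k$ wastes service in one of the slots $t_0,\dots,-1$. Otherwise equality in
\eqref{eq:port}, together with (E3) and (E4), would make $W_k(0)$ negative. Let $v$ be
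the last such slot. By \eqref{eq:upper},
\[
 W_k(0)=W_k(v+1)+X_k(v+1,0)\le\bar m+4\delta+\eps R_k(0).
\]
Thus $|W_k(0)-\bar m-\eps R_k(0)|\le5\delta$ for every $k$. Combining this with
\eqref{eq:approx} and (E1) at time $0$ gives
$\eps|nq_{ij}(0)-R_i(0)-R_{n+j}(0)|\le12\delta$ for all $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Fix $n$. The supermartingale used for (E3) shows that the maximum defining $R_k(0)$ is
attained in $[-T/\eps^2,0]$, except with a probability that tends to zero as
$T\to\infty$, uniformly in small $\eps$. Donsker's theorem therefore gives
$\eps R\Rightarrow Z$. Pass to a subsequence along which $(\eps q,\eps R)$ converges
jointly, with first marginal $Y$. Then apply Theorem~\ref{thm:couple} and the
portmanteau theorem for open sets.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

We use $\omega$ only as an upper bound on the overlap, so we may assume $\omega>0$.
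Divide $Y$, $\hat Y$, $\Sigma$ and $\Gamma$ by $\max_km_k$. The workload vector is still
$\Gamma$-driven, and now $\kappa^{-2}\le m_k\le1$. Since $Y\in\K$, we can choose $x\ge0$
measurably so that
\[
 Y=\sum_kx_k\frac{b_k}{|b_k|^2}.
\]
Put $e_k=\E x_k/m_k-1$. Since $b_k\ge0$ and $\langle\nu,b_k\rangle=1$,
\[
 \sum_e\nu_e|Y_e-\hat Y_e|\le\sum_k\frac{|x_k-\Ups_k|}{|b_k|^2},\qquad
 \E\langle\nu,\hat Y\rangle=\sum_k\frac{m_k}{|b_k|^2}.
\]
It therefore suffices to find a coupling with $\E|x-\Ups|_1\le CN\omega^{1/11}$.

\medskip
\textbf{Step 1: The mean.} Let $B$ be the matrix with columns $b_k/|b_k|$, and put
$G=B^TB$. Then $\|G-I\|_F^2\le N\omega$. Let $\sigma_*^2=\max_e\sigma_e^2$. By Fatou's
lemma and the collapsing property,
\[
 \sum_k\frac{\E x_k}{|b_k|^2}=\E\langle\nu,Y\rangle\le\frac12\tr(P\Sigma),
 \qquad\text{while}\qquad
 \sum_k\frac{m_k}{|b_k|^2}=\frac12\tr(BB^T\Sigma).
\]
The bound $\tr(P\Sigma)\le N\sigma_*^2$ gives $\E|x|_1\le CN$. So any coupling will do
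unless $\omega$ is below a small constant, which we now assume.

The nonzero eigenvalues of $P-BB^T$ are among the eigenvalues of $I-G$. The sum of their
absolute values is thus at most $\sqrt N\|G-I\|_F\le N\sqrt\omega$. It follows that
\begin{equation}\label{eq:budget2}
 \sum_kw_ke_k\le N\sqrt\omega,\qquad\text{where }
 w_k=\frac{2m_k}{\sigma_*^2|b_k|^2}\in[\kappa^{-1},1].
\end{equation}

\textbf{Step 2: Encoding the interaction.} Put $\tau=\omega^{1/5}$ and
$\eta=\tau\log(1/\tau)$. The workloads satisfy
\[
 W=x+\sum_lx_ly_l ,
\]
where the vector $y_l\in\R^N$ has $k$th entry $\langle b_k,b_l\rangle/|b_l|^2$ for
$k\ne l$, and $l$th entry $0$. We have $|y_l|^2\le\kappa\omega$.

Given $x$, let $\xi_1,\dots,\xi_N$ be independent Poisson variables with means
$\tau x_l$. Put
\[
 z(\xi)=\frac1\tau\sum_l\xi_ly_l,\qquad \zeta=W-x-z(\xi).
\]
Then $\E|\zeta|^2=\tau^{-1}\sum_l|y_l|^2\,\E x_l\le CN\tau^4$. We also have
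$\sum_l\E\xi_l\le CN\tau$. The Cauchy--Schwarz inequality, and the concavity of the
first bound in \eqref{eq:geom}, give
\begin{equation}\label{eq:code}
 \E|\zeta|_1\le CN\tau^2,\qquad H(\xi)\le CN\eta .
\end{equation}

\textbf{Step 3: Making the covariance nonsingular.} Let $\Ups'$ be a copy of $\Ups$,
independent of $(Y,\xi)$, and put $\tilde W=W+\tau\Ups'$. If $V$ is exponential with
mean $\tau m$ and $\varphi\in\mathcal F_1$, integration by parts gives
\[
 \tau m\,\E\varphi''(V)=\E\varphi'(V)-\varphi'(0)\le\E\varphi'(V).
\]
Fix $\phi\in\mathcal F_N$. Apply this inequality to $\phi(\tilde W)$ in each coordinate
of $\tau\Ups'$, and multiply by $\tau$. Add the result to \eqref{eq:driven} for $W$,
applied conditionally on $\Ups'$. This shows that $\tilde W$ is $\tilde\Gamma$-driven,
where
\[
 \tilde\Gamma=\frac{\Gamma+\tau^2\diag(m_k)}{1+\tau}.
\]
Since the $b_k$ are nonnegative, $0\le\Theta_{kl}\le\kappa G_{kl}$. Hence
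$\|\Theta_S-I\|_F^2\le\kappa^2N\omega$ for every $S$. For $\mu\ge0$ and $\tau\le1/2$ we
have
\[
 \log(\mu+\tau^2)\ge(\mu-1)-8\log(1/\tau)(\mu-1)^2 .
\]
Sum this over the eigenvalues of $\Theta_S$, and use $\tr(\Theta_S-I)=0$. We obtain
\begin{equation}\label{eq:det2}
 \log\det\tilde\Gamma_S\ge\sum_{k\in S}\log m_k-CN\eta .
\end{equation}

\textbf{Step 4: Comparison with a product law.} Let
\[
 U=\tilde W-z(\xi)=x+\zeta+\tau\Ups' .
\]
Let $V_1,\dots,V_N$ be independent, with densities
\[
 p_k(v)=\frac1{m_k+\tau}\exp\Big(-\frac{v^+}{m_k}-\frac{v^-}\tau\Big).
\]
We have $U_k^+\le x_k+|\zeta_k|+\tau\Ups_k'$ and $U_k^-\le|\zeta_k|$. So
\eqref{eq:code} gives
\[
 -\sum_{k\in S}\E\log p_k(U_k)\le\sum_{k\in S}(\log m_k+1+e_k)+CN\tau .
\]
Apply Lemma~\ref{lem:shift} to $\tilde W_S$, and use \eqref{eq:code} and
\eqref{eq:det2}. For every $S$,
\[
 0\le D(U_S\|V_S)\le\sum_{k\in S}e_k+CN\eta .
\]
Taking $S=\{k:e_k<0\}$ gives $\sum_ke_k^-\le CN\eta$. Then \eqref{eq:budget2} gives
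$\sum_ke_k^+\le CN\eta$. Taking $S=\{1,\dots,N\}$ now gives $D(U\|V)\le CN\eta$.

By Lemma~\ref{lem:transport}, there is a coupling with $\E|U-V|_1\le CN\sqrt\eta$.
Conditioned on being positive, $V_k$ is exponential with mean $m_k$. We can therefore
couple $V$ with $\Ups$ so that $\E|V_k-\Ups_k|\le\tau$ for each $k$. Also
$\E|U-x|_1\le CN\tau$. Gluing these couplings gives
\[
 \E|x-\Ups|_1\le CN\sqrt\eta\le CN\omega^{1/11}. \qquad\qed
\]

\end{document}
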